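\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remk}{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Lc}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}
\title{On the stability of Birkhoff's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On every closed manifold of dimension at least three, we construct a Tonelli flow with no invariant Lagrangian graph, although Lagrangian submanifolds Hamiltonianly isotopic to the zero section accumulate on one of its energy levels. The multidimensional Birkhoff theorem is therefore unstable, even as an existence statement. We also prove that it is stable, for the spectral distance, at every KAM torus.
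\end{abstract}

\tableofcontents

\section{Introduction}

Birkhoff showed that the essential invariant curves of an area preserving twist map are Lipschitz graphs \cite{Bi}. This is the basis of converse KAM theory: graphs can be ruled out by variational methods, and all other invariant curves are then ruled out with them. The conclusion is robust. If an exact twist map has no invariant graph, it carries some disc across any given strip of the annulus. By the energy-capacity inequality, every Hofer-close map, twist or not, has an orbit crossing this strip, and so has no essential invariant curve in it.

In higher dimensions, the graph property was first obtained under assumptions on the restricted dynamics (see \cite{He}, \cite{BP}). M.-C.~Arnaud removed them in \cite{Ar}: a submanifold of $T^*M$ that is Hamiltonianly isotopic to the zero section and invariant under a Tonelli flow is a graph. Her theorem was extended to time-periodic Hamiltonians \cite{AV}, to Lipschitz and to arbitrary exact Lagrangians (\cite{BS}, \cite{AOS}), and recently to limits of Lagrangians that carry an invariant continuous Liouville primitive \cite{CT}. In all these works the graph is recovered from the limit of the primitives.

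What remains when the primitives are not controlled? The natural setting for this question is the completion $\widehat\Lc$, for Viterbo's spectral distance $\gamma$, of the set $\Lc$ of Lagrangians Hamiltonianly isotopic to the zero section (\cite{V1}, \cite{Hu}). In \cite{AHV}, generalized invariant Lagrangians are sought in $\widehat\Lc$ as limits of Birkhoff attractors, and this limit is shown not to exist for the pendulum. An example in \cite{CT} gives an invariant $\gamma$-support that is not a graph, but only invariance as a set is claimed there.

The weakest stable form of Birkhoff's theorem, and the one that converse KAM theory needs, would say that a Tonelli flow with almost invariant Lagrangians has \emph{some} invariant graph. We show that this is false.

\begin{thm}\label{th1}
Let $M$ be a closed connected manifold of dimension $n\ge3$. There are a smooth Tonelli Hamiltonian $H:T^*M\to\R$, a constant $C$ and Lagrangians $L_\eps\in\Lc$, $0<\eps\le1$, such that:
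\begin{enumerate}
\item the flow of $H$ has no invariant Lagrangian graph, in any cohomology class and at any energy;
\item $|H|\le C\eps$ on $L_\eps$;
\item as $\eps\to0$, $L_\eps$ converges in $\widehat\Lc$ to a fixed point of the flow of $H$.
\end{enumerate}
\end{thm}

The Hamiltonian is a geodesic Hamiltonian plus magnetic and potential terms supported in a ball. Rescaling the fibers makes these terms as small as we wish in the $C^\infty$ topology.

\begin{cor}\label{cor1}
\begin{enumerate}
\item For $M=\T^n$, the flow of $H$ has no invariant Lagrangian torus homologous to the zero section. Yet $H$ is a uniform limit of smooth Hamiltonians, equal to $H$ outside a fixed compact set, each of which has a non-degenerate KAM torus belonging to $\Lc$, with any prescribed frequency.
\item For $n\ge4$, there is a Riemannian metric on $\T^n$ whose unit cotangent bundle contains no Lagrangian torus homologous to the zero section, whereas each of its neighbourhoods contains one.
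\end{enumerate}
\end{cor}

Thus, in contrast with the annulus, the total destruction of invariant tori can be undone by an arbitrarily $C^0$-small change of the Hamiltonian. Our second theorem shows that near a KAM torus nothing of this kind happens. We write $(\varphi_t)$ for the flow of $H$.

\begin{thm}\label{th2}
Let $H$ be a smooth Tonelli Hamiltonian on $T^*\T^n$ and let $\Gamma$ be an invariant exact Lagrangian graph. Assume that $\varphi_{k}\to\mathrm{id}$ uniformly on $\Gamma$ along a sequence of integers $k\to\infty$. Then there is a non-decreasing function $\omega$, with $\omega(0)=\omega(0^+)=0$, such that
$$\gamma(L,\Gamma)\le\omega\big(\gamma(\varphi_1L,L)\big)\qquad\text{for all }L\in\widehat\Lc .$$
If the flow on $\Gamma$ is $C^1$-conjugate to a linear flow, then $\omega(\eps)\le C\sqrt\eps$ for $\eps\le1$.
\end{thm}

Other cohomology classes are reached by translating by a closed form. No arithmetic condition is needed. The exponent $1/2$ is optimal, as the graph of $\sqrt\eps\,d\cos(2\pi x_1)$ shows for $H=\frac12|p|^2$. For this Hamiltonian the theorem reduces to Viterbo's spectral bound for tori, proved by Shelukhin \cite{Sh}.

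\begin{cor}\label{cor2}
Under the hypotheses of theorem \ref{th2}, $\Gamma$ is the only fixed point of $\varphi_1$ in $\widehat\Lc$. Moreover:
\begin{enumerate}
\item if $\psi$ is the time-one map of a smooth complete $1$-periodic Hamiltonian $H'$, convex or not, with $|H'-H|\le\eps$, then $\gamma(\psi^k\Gamma,\Gamma)\le\omega(4\eps)$ for all $k\in\Z$;
\item the fixed point $L_\lambda\in\widehat\Lc$ of the flow with damping $\lambda>0$, whose $\gamma$-support is the Birkhoff attractor of \cite{AHV}, satisfies $\gamma(L_\lambda,\Gamma)\le\omega(C\lambda)$.
\end{enumerate}
\end{cor}

The construction behind theorem \ref{th1} starts from an invariant graph $du$, where $u$ has two minima and two maxima on each orbit of a local circle action. We apply a fibered Dehn twist (see \cite{Se}), squeezed into a layer of width $\eps$. It adds one sheet for each critical branch of $u$, and the sheet that comes from a maximum cancels an open piece of the graph. Changing the Hamiltonian on this piece destroys the graph without affecting the twisted Lagrangian. The sheets that come from the minima do not form a new graph, because a monodromy exchanges them. Theorem \ref{th2} combines Fenchel's inequality with an estimate on translations due to Viterbo \cite{V2} and to Guillermou and Vichery \cite{GV}.

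We do not treat dimension two in theorem \ref{th1}. Nor do we produce an invariant topological submanifold, so we say nothing about the question of \cite{CT} on $C^0$ Lagrangian submanifolds.

\section{The spectral distance}\label{spec}

Homology is taken with coefficients in $\Z/2$. Every $L\in\Lc$ has a generating function quadratic at infinity (gfqi) $S(x,\xi)$, see \cite{Si}. If $F$ is quadratic at infinity over a closed manifold, $c_+(F)$ denotes the min-max value of the fundamental class, which is the largest of its min-max values. For two gfqi $S$, $S'$ of $L$, $L'$, we set
$$c(S,S')=c_+\big(S(x,\xi)-S'(x,\xi')\big),\qquad\gamma(L,L')=c(S,S')+c(S',S).$$
We use the following facts; the first three are classical (see \cite{V1}).
\begin{enumerate}
\item[(a)] The number $c(S,S')$ is a critical value, $c(S,S)=0$, and $c$ satisfies the triangle inequality. The function $\gamma$ is a distance, and $\gamma(du,du')=\osc(u-u')$. If $O$ is the zero section, then $\gamma(L,O)$ is the value of $c_+$ on the function $S(y,\xi)-S(x,\xi')$ over $M\times M$.
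\item[(b)] The number $c_+(F)$ is non-decreasing in $F$. If $(F_t)$ is a smooth family with $\partial_tF_t\le\kappa$ at the critical points of $F_t$, then $c_+(F_t)\le c_+(F_0)+\kappa t$.
\item[(c)] If $(\psi_t)$ is the flow of $K$, the Lagrangians $\psi_tL$ have a smooth path of gfqi with $\partial_tS_t+K_t(x,\partial_xS_t)=0$ wherever $\partial_\xi S_t=0$. Transporting both arguments in this way preserves $c$. Moreover
$$\gamma(\psi_1L,L)\le\int_0^1\osc\big(K_t|_{\psi_tL}\big)\,dt,\qquad\gamma(\psi_1L,\psi'_1L)\le2\sup|K-K'|,$$
where $(\psi'_t)$ is the flow of $K'$.
\item[(d)] (Kislev and Shelukhin \cite{KS}; see also the appendix of \cite{V2}.) A class in the filtered homology of $S-S'$ that eventually dies does so after the level has increased by at most $\gamma(L,L')$.
\end{enumerate}
In particular complete Hamiltonian flows act on $\widehat\Lc$ by isometries, and the graph of $du$ defines an element of $\widehat\Lc$ for every $u\in C^1(M)$.

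The next lemma is a form of the results of \cite{V2} and \cite{GV}. We recall the argument. On $\T^n$, we write $S^a(x,\xi)=S(x+a,\xi)$.

\begin{lemma}\label{transl}
Let $S$ be a gfqi of $L\subset T^*\T^n$. If $c(S^a,S)\le r$ for all $a\in\T^n$, then $\gamma(L,O)\le(2n+1)r$.
\end{lemma}

\begin{proof}
We also have $c(S,S^a)=c(S^{-a},S)\le r$. Let $\Sigma(a,\cdot)=S^a-S$, a function on $E=\T^n\times\R^{d}$. The essential classes of $\Sigma(a,\cdot)$ are born at levels at most $r$, and by (d) the other classes live for at most $2r$. By the exact sequence of a triple, the map
$$H_*(E,\{\Sigma(a,\cdot)<t\})\to H_*(E,\{\Sigma(a,\cdot)<t'\})$$
is zero when $t>-r$ and $t'>t+2r$.

For $W\subset\T^n$ open, let $Q^t(W)$ be the homology of $W\times E$ relative to its subset $\{\Sigma<t\}$. Fix $\eta>0$. If $W$ is a disjoint union of sufficiently small open sets, then $Q^t(W)\to Q^{t+2r+\eta}(W)$ is zero for all $t\ge-r+\eta$. Cover $\T^n$ by $n+1$ such sets. By induction, the Mayer-Vietoris sequence shows that for the union of $j$ of them the shift by $j(2r+\eta)$ is zero. Hence the fundamental class vanishes in $Q^t(\T^n)$ for $t=-r+\eta+(n+1)(2r+\eta)$, which means that $c_+(\Sigma)\le t$. Finally $c_+(\Sigma)=\gamma(L,O)$ by (a) and the change of variable $y=x+a$.
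\end{proof}

\section{Invariant graphs}\label{graphs}

A Tonelli Hamiltonian is superlinear in the fibers, with positive definite fiberwise Hessian. By a Lagrangian graph we mean the graph of a continuous closed $1$-form. We need three known results.
\begin{itemize}
\item A Lagrangian graph is invariant under a Tonelli flow if and only if $H$ is constant on it. It is then Lipschitz, and its orbits are minimizing, so they have no conjugate points \cite{Fa}.
\item A closed exact Lagrangian submanifold that is invariant under a Tonelli flow is a graph (\cite{Ar}, \cite{AOS}).
\item An invariant exact Lagrangian graph is preserved by every connected group of diffeomorphisms of $M$ that preserves $H$ \cite{Ma}.
\end{itemize}
We also use the classical obstruction given by a bump (see \cite{Ba}).

\begin{lemma}\label{cap}
Assume that, over a ball of $M$, $H$ is the geodesic Hamiltonian of a cap of the unit sphere of radius greater than $\pi/2$. Then every invariant Lagrangian graph lies in $\{H=0\}$.
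\end{lemma}

\begin{proof}
The energy of the graph is non-negative. If it were positive, the orbit above the pole would be a geodesic with two conjugate points in the cap.
\end{proof}

\section{Proof of theorem \ref{th1}}

\subsection{A function with four branches}

Let $R\ge3$ be a parameter, to be fixed in section \ref{none}. We use coordinates $(x,b)$ with $x\in\R$ and $b=(y,z)\in\R\times\R^{n-2}$, and momenta $P=(p,\xi)$ with $\xi=(q,r)$. Let $N$ be the quotient of $\{|z|\le6R+5\}$ by the translations
$$(x,y)\mapsto(x+8,y),\qquad(x,y)\mapsto(x+4,y+4R).$$
As $N$ is diffeomorphic to $\T^2\times D^{n-2}$ and $n\ge3$, we can embed it in an open ball of $M$. We choose a Riemannian metric on $M$ that is the standard flat one on $N$ and has, elsewhere, a cap as in lemma \ref{cap}.

Let $b_0=(2R,0)$ and $b_1=(2R,3Re)$, where $e$ is a unit vector. We choose smooth functions of $b$ as follows.
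\begin{itemize}
\item $f=w(y)s(z)$. Here $w(y+4R)=-w(y)$, $w=1$ on $[1,4R-1]$, $w(0)=0$ and $w'>0$ on $(-1,1)$; the restriction of $w$ to $[-1,1]$ does not depend on $R$. The function $s$ takes values in $[0,1]$, equals $1$ for $|z|\le6R$ and vanishes for $|z|\ge6R+1$.
\item $k=k(z)$ equals $\sqrt{10}$ for $|z|\le6R+1$ and vanishes for $|z|\ge6R+2$.
\item $g$ is $8R$-periodic in $y$. For $-2R\le y\le6R$ it is a non-increasing function of $|b-b_1|$, equal to $1$ for $|b-b_1|\le R$ and to $0$ for $|b-b_1|\ge R+1$. We set $g^*(y,z)=g(y+4R,z)$.
\end{itemize}
At each point, at most one of $df$, $dk$, $dg$, $dg^*$ is non-zero. The four branches, indexed by $j$ modulo $4$, are
$$m_0=f,\qquad m_1=k^2+f+g,\qquad m_2=-f,\qquad m_3=k^2-f+g^* .$$
They satisfy $m_{j+2}(y+4R,z)=m_j(y,z)$. Let $\delta_j=m_{j+1}-m_j$. We have $(-1)^j\delta_j\ge8$ for $|z|\le6R+1$, and $(-1)^j\delta_j=k^2$ for $|z|\ge6R+1$. Therefore $|d\delta_j|^2/\delta_j$ extends to a smooth function, equal to $\pm4|dk|^2$ for $|z|\ge6R+1$.

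For $0<t<1$ let $\chi(t)=\big(1+e^{1/t-1/(1-t)}\big)^{-1}$. This function rises from $0$ to $1$ and is flat at both ends. Let $\theta$ be a smooth function supported in $(-\frac14,\frac54)$ and equal to $t^2(1-t)^2/(t^2+(1-t)^2)$ on $[0,1]$. On this interval,
\begin{equation}\label{chi}
\theta\chi'=\chi(1-\chi).
\end{equation}
We call $I_j=[2j,2j+1]$ a \emph{plateau} and $J_j=[2j+1,2j+2]$ a \emph{ramp}, and we define
$$u=m_j(b)\ \text{ for }x\in I_j,\qquad u=m_j(b)+\chi(x-2j-1)\,\delta_j(b)\ \text{ for }x\in J_j .$$
This is a smooth function on $N$ that vanishes for $|z|\ge6R+2$. We extend it by $0$ to $M$.

\subsection{The Hamiltonian}

Set
\begin{align*}
h(b,\xi)&=\tfrac12|\xi|^2-\tfrac12\,\xi\cdot d(k^2+g+g^*)-\tfrac12|df|^2,\\
a(x,b)&=\tfrac12u_x-\sum_{j\in\Z}\theta(x-2j-1)\frac{|d\delta_j|^2}{2\delta_j},\\
H_0&=\tfrac12p^2-ap+h .
\end{align*}
Note that $a=0$ on the middle half of each plateau.

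\begin{lemma}\label{zero}
$H_0$ vanishes on the graph of $du$, and at all the points $(x,b,0,dm_j(b))$.
\end{lemma}

\begin{proof}
Where $df\neq0$ we have $dm_j=\pm df$. Elsewhere $dm_j$ is either $0$ or $d(k^2+g+g^*)$. So $h(b,dm_j)=0$. This proves the second claim, and the first one on the plateaus.

On $J_j$ we have $d_bu=(1-\chi)dm_j+\chi\,dm_{j+1}$. Since $h$ is quadratic with leading term $\frac12|\xi|^2$, we get $h(b,d_bu)=-\frac12\chi(1-\chi)|d\delta_j|^2$. On the other hand $u_x=\chi'\delta_j$, so (\ref{chi}) gives $\frac12u_x^2-au_x=\frac12\chi(1-\chi)|d\delta_j|^2$.
\end{proof}

Let $\beta$ be a smooth $8$-periodic function supported in $(\frac94,\frac{11}4)+8\Z$, with $\beta(\frac52)=1$. We define
$$H=H_0+\tfrac12\beta(x)\,\xi\cdot dg+\tfrac12\beta(x+4)\,\xi\cdot dg^* .$$
The two new terms are supported over the middle halves of $I_1$ and $I_3$. Both $H_0$ and $H$ descend to $T^*N$ and equal $\frac12|P|^2$ for $|z|\ge6R+2$. We extend them by $\frac12|P|^2$. They are Tonelli, and
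\begin{equation}\label{form}
H=\tfrac12|P|^2-P(A)-W
\end{equation}
for a vector field $A$ and a function $W$ supported in $N$.

\subsection{The twisted Lagrangians}

Let $\rho:\R\to[0,1]$ be smooth, with $\rho=0$ on $(-\infty,-1]$, $\rho=1$ on $[1,\infty)$ and $|\rho(t)-\frac{1+t}2|\le\frac1{64}$ on $[-1,1]$. Let $F(t)=\int_0^t\rho$. Choose a smooth function $\zeta(x)$ with $\zeta'(x+2)=-\zeta'(x)$, $|\zeta'|\le1$, $\zeta'=(-1)^j$ on $J_j$, and
$$|\zeta'(2j+t)-(1-2t)|\le\tfrac1{32}\qquad\text{for $j$ odd and }t\in[0,1].$$
It is $4$-periodic. For $i=1,2$ let $\eta_i(z)$ be a cut-off function, equal to $1$ for $|z|\le6R+1+i$ and to $0$ for $|z|\ge6R+2+i$. We set
$$u_\eps=u+\eps\,\eta_1(z)\zeta(x),\qquad G_\eps=8\eps\,\eta_2(z)F(p/\eps),$$
both extended by $0$. Let $L_\eps\in\Lc$ be the image of the graph of $du_\eps$ under the time-one map of $G_\eps$. For $|z|\le6R+3$ this map is
$$(x,b,p,\xi)\mapsto\big(x+8\rho(p/\eps),\,b,\,p,\,\xi\big).$$
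It is the identity of $T^*N$ where $|p|\ge\eps$. For $|z|\ge6R+3$ the graph of $du_\eps$ is the zero section, which is preserved because $G_\eps$ vanishes on it.

\begin{prop}\label{shell}
$H$ and $H_0$ are $O(\eps)$ on $L_\eps$.
\end{prop}

\begin{proof}
Outside $\{|z|\le6R+2\}$ we have $|P|=O(\eps)$ on $L_\eps$ and $H=H_0=\frac12|P|^2$. So consider a point of the graph of $du_\eps$ with $|z|\le6R+2$.

If $x\in J_j$, then $u_x$ and $\zeta'=(-1)^j$ do not have opposite signs, so $|p|\ge\eps$ and the point is fixed by the twist. It is within $\eps$ of the graph of $du$, and $H=H_0$ over the ramps. We conclude by lemma \ref{zero}.

If $x=2j+t\in I_j$, the image of the point is $(x',b,\eps\zeta'(x),dm_j(b))$ with $x'=x+8\rho(\zeta'(x))$. By lemma \ref{zero}, $H_0=O(\eps)$ there. We claim that $H=H_0$ at this point. The product $dm_j\cdot dg$ is zero unless $j\equiv1$, and $dm_j\cdot dg^*$ is zero unless $j\equiv3$ modulo $4$. For odd $j$ we have $|\rho(\zeta'(x))-(1-t)|\le\frac1{32}$, hence
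$$|x'-(2j+8-7t)|\le\tfrac14,\qquad\text{and so}\qquad 2j+\tfrac34\le x'\le2j+8+\tfrac14 .$$
Thus $x'$ avoids the open middle half of $I_j$ modulo $8$. This means that $\beta(x')=0$ if $j\equiv1$, and $\beta(x'+4)=0$ if $j\equiv3$.
\end{proof}

\begin{prop}\label{limit}
As $\eps\to0$, $L_\eps$ converges to an element $L_0\in\widehat\Lc$ fixed by the flows of $H$ and $H_0$.
\end{prop}

\begin{proof}
We have $u_\eps=u+O(\eps)$ and $G_\eps=8\eta_2\max(p,0)+O(\eps)$, uniformly. By (a) and (c), $\gamma(L_\eps,L_{\eps'})=O(\eps+\eps')$. Since energy is conserved, proposition \ref{shell} and (c) give $\gamma(\varphi_tL_\eps,L_\eps)=O(\eps|t|)$ for both flows.
\end{proof}

\subsection{Absence of invariant graphs}\label{none}

\begin{prop}\label{nograph}
If $R$ is large enough, the flow of $H$ has no invariant Lagrangian graph.
\end{prop}

Suppose that there is such a graph for arbitrarily large $R$. By lemma \ref{cap} its energy is $0$. Since $N$ lies in a ball, the graph is given over $N$ by a $C^{1,1}$ function $v$ with $H(x,b,dv)=0$. We write $dv=(p,\xi)=(p,q,r)$. In this section, constants do not depend on $R$ or $v$, and $o(1)$ is a quantity that tends to $0$ as $R\to\infty$.

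Consider the connected sets
$$\Omega_0=\{1\le y\le4R-1,\ |z|\le6R,\ |b-b_1|\ge R+1\},\qquad\Omega_1=\{|b-b_1|\le R\}.$$
The set $\Omega_i$ contains the ball $D_i$ of center $b_i$ and radius $R$. The branches are constant on $\Omega_i$, with
\begin{equation}\label{deltas}
(\delta_0,\dots,\delta_3)=(10,-12,10,-8)\ \text{ on }\Omega_0,\qquad(11,-13,10,-8)\ \text{ on }\Omega_1 .
\end{equation}
Over $\Omega_i$ we have $H=\frac12|P|^2-\frac12u_xp$. In particular $v$ is constant on each $I_j\times\Omega_i$.

\begin{lemma}\label{small}
We have $|\xi|\le C/R$ at the points $(x,b_0)$ and $(x,b_1)$, and $|r|\le C/R$ at the points $(x,y,0)$.
\end{lemma}

\begin{proof}
Over $D_0$, over $D_1$ and over the slab $\{|z|\le R\}$, we have $H=\frac12|P|^2-ap-\frac12|df|^2$, with $a$ and $df$ bounded independently of $R$. So $|dv|\le C$ there. Each of these three regions of $N$ lies at bounded distance from one of its subsets on which $v$ is constant, namely its intersection with $I_0\times\Omega_0$ or $I_0\times\Omega_1$. So $v$ has bounded oscillation on each. Along an orbit of the graph in one of these regions, the equation $H=0$ gives
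$$\frac{d}{dt}v=|P|^2-ap=\tfrac12|P|^2+\tfrac12|df|^2\ge\tfrac12|P|^2 .$$
Over $D_i$, $H$ does not depend on $b$, so $\xi$ is constant and $\dot b=\xi$. An orbit starting over $b_i$ with $\xi\neq0$ stays over $D_i$ for a time $R/|\xi|$, during which $v$ increases by at least $R|\xi|/2$. This proves the first bound. In the slab, $H$ does not depend on $z$, and the same argument applies to $r$.
\end{proof}

\begin{lemma}\label{dicho}
For $i=0,1$ there is $e_i\in\{0,1\}$ such that the oscillation of $x\mapsto v(x,b_i)-e_iu(x,b_i)$ is $o(1)$.
\end{lemma}

\begin{proof}
Over $b_i$ the equation reads $(p-\frac12u_x)^2=\frac14u_x^2-|\xi|^2$. Thus $|p|\le|u_x|$, and $p$ is within $C/R$ of $0$ or of $u_x$. On a given compact subinterval of the interior of $J_j$, $|u_x|$ is bounded away from $0$. By continuity of $p$, the same alternative holds throughout this subinterval once $R$ is large. Near the ends of $J_j$, both $p$ and $u_x$ are small. Hence $p=\sigma_ju_x+o(1)$ uniformly on $J_j$, with $\sigma_j\in\{0,1\}$.

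As $v$ is $8$-periodic in $x$, we get $\sum_{j=0}^3\sigma_j\delta_j=o(1)$. This sum is an integer, so it vanishes. In each of the two lists (\ref{deltas}), no proper non-empty sublist has sum zero. So the four $\sigma_j$ are equal.
\end{proof}

The change from $H_0$ to $H$ excludes the case where $v$ follows $u$.

\begin{lemma}\label{notu}
For $R$ large, $e_0=0$.
\end{lemma}

\begin{proof}
The function $\Delta(b)=v(\frac52,b)-v(\frac12,b)$ is constant on $\Omega_0$ and on $\Omega_1$. Its values there are $10e_0+o(1)$ and $11e_1+o(1)$. Follow a radial segment inward from $\Omega_0$ to $\Omega_1$. At $x=\frac52$ we have $H=\frac12|P|^2$, so $v(\frac52,\cdot)$ is constant. At $x=\frac12$ the equation is $|P|^2=\xi\cdot dg$, whence $\xi\cdot dg\ge0$ and $|\xi|\le|dg|$. So $v(\frac12,\cdot)$ increases by an amount between $0$ and $1$. It follows that $11e_1-10e_0$ is within $o(1)$ of $[-1,0]$, which forces $e_0=e_1=0$.
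\end{proof}

The monodromy excludes the other case.

\begin{proof}[Proof of proposition \ref{nograph}]
Let $\mu_-(y)=\min_xv(x,y,0)$ and $\mu_+(y)=\max_xv(x,y,0)$. These functions are $4R$-periodic. As $v$ is $C^{1,1}$, $\mu_-$ is semi-concave and $\mu_+$ is semi-convex. Their one-sided derivatives are values of $q$ at points where the extremum is reached. At such points $p=0$, so that
$$q^2+|r|^2=w'(y)^2 .$$
Therefore $\mu_\pm$ is constant on $[1,4R-1]$, and $\mu_\pm(-1)=\mu_\pm(1)=\mu_\pm(2R)$. Lemmas \ref{dicho} and \ref{notu} give
\begin{equation}\label{ends}
\mu_+(1)-\mu_-(1)=o(1).
\end{equation}
On $(-1,1)$, lemma \ref{small} gives $|\mu_\pm'|=w'+O(1/R)$. Fix $\eta>0$. For $R$ large, $|\mu_-'|$ is bounded away from $0$ on $[-1+\eta,1-\eta]$. A semi-concave function has no upward jump in its derivative, so $\mu_-'$ cannot pass from negative to positive values there. Hence $\mu_-$ either increases on $[-1+\eta,0]$ or decreases on $[0,1-\eta]$.

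Now $\int_{-1}^0w'=\int_0^1w'=1$, $\mu_-(-1)=\mu_-(1)$, and $\eta$ is arbitrary. In both cases we obtain $\mu_-(0)\ge\mu_-(1)+1-o(1)$. Symmetrically, $\mu_+(0)\le\mu_+(1)-1+o(1)$. With (\ref{ends}), this gives $\mu_+(0)-\mu_-(0)\le-2+o(1)$, which is absurd.
\end{proof}

\subsection{Conclusion}

Fix $R$ as in proposition \ref{nograph}. Propositions \ref{nograph}, \ref{shell} and \ref{limit} are the three assertions of theorem \ref{th1}.

\begin{proof}[Proof of corollary \ref{cor1}]
A Lagrangian torus homologous to the zero section of $T^*\T^n$ projects with degree $\pm1$, so the projection is an isomorphism on $H^1$. The torus becomes exact after translation by a closed form, and this translation preserves the Tonelli condition. By section \ref{graphs}, such a torus is a graph if it is invariant under a Tonelli flow.

1. The first claim follows. Take Weinstein coordinates $(\vartheta,I)$ around $L_\eps$, a frequency vector $\nu$, and a cut-off function $\tau$ equal to $1$ near $L_\eps$. If the support of $\tau$ is thin enough, then
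$$(1-\tau)H+\tau\big(\nu\cdot I+\tfrac12|I|^2\big)$$
differs from $H$ by $O(\eps)$. It has $L_\eps$ as a non-degenerate KAM torus of frequency $\nu$.

2. Take $H$ as in (\ref{form}) on $\T^{n-1}$, and let $E$ be the momentum of one more angle. For a large constant $\Lambda$,
$$K=\tfrac12|P|^2-E\,P(A)+E^2(\Lambda-W)$$
is the geodesic Hamiltonian of a metric on $\T^n$. We rescale the metric so that $\{K=\Lambda\}$ is its unit cotangent bundle. On the tori $L_\eps\times\{E=1\}$ we have $K=\Lambda+O(\eps)$.

A Lagrangian torus in $\{K=\Lambda\}$ is invariant, so it is a graph if it is homologous to the zero section. Apply \cite{Ma} after translating by a constant form: the graph is invariant under rotation of the last angle. It is therefore given by a closed form $\alpha$ on $\T^{n-1}$ and a constant $E$. If $E\neq0$, then $H$ is constant on the graph of $\alpha/E$, contradicting theorem \ref{th1}. If $E=0$, then $\alpha$ has constant positive norm, contradicting lemma \ref{cap}.
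\end{proof}

\begin{remk}
The graph of $du$ is invariant under the flow of $H_0$ but not under the flow of $H$, so it differs from $L_0$. Thus $H_0$ has an invariant graph and another fixed point in $\widehat\Lc$. The hypothesis on the dynamics in theorem \ref{th2} cannot be dropped.
\end{remk}

\section{Proof of theorem \ref{th2}}

In this section $x\in\T^n$ and $\Gamma$ is the graph of $du$, with $u\in C^{1,1}$. We normalize $H$ so that it vanishes on $\Gamma$. Let $\ell(x,v)$ be the associated Lagrangian function. Let $X(x)=\partial_pH(x,du(x))$, a Lipschitz vector field, and let $(f_t)$ be its flow.

\subsection{The cost of a translation}

The function $\ell(x,v)-du(x)v$ is non-negative and vanishes at $v=X(x)$. For bounded $v$ it is therefore at most $C|v-X(x)|^2$. For an integer $T\ge1$ we set
$$\Phi_T=\sup_{a\in\T^n}\ \inf_\sigma\ \max_{x\in\T^n}\int_0^T\big(\ell(\sigma_x,\dot\sigma_x)-du(\sigma_x)\dot\sigma_x\big)\,dt,$$
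where $\sigma$ ranges over the smooth families of paths with $\sigma_x(0)=x$ and $\sigma_x(T)=x+a$. By smoothing, continuous families of piecewise $C^1$ paths give the same value.

\begin{lemma}\label{cost}
We have $\inf_T\Phi_T=0$. If $(f_t)$ is $C^1$-conjugate to a linear flow, then $\Phi_T\le C/T$.
\end{lemma}

\begin{proof}
Lift $a$ to $[0,1]^n$. Let $m$ be a large integer, and choose an integer $k\ge1$ such that $f_k$ is $1/m$-close to the identity. Starting from $y$, follow $f_t(y)$ for $t\in[0,k]$. During the last unit of time, add linearly the small vector $y+a/m-f_k(y)$, whose norm is $O(1/m)$. This path depends continuously on $y$, ends at $y+a/m$ and costs $O(1/m^2)$. Concatenating $m$ such paths gives $\Phi_{mk}=O(1/m)$.

If $f_t(x)=\pi(\pi^{-1}(x)+t\nu)$ for a $C^1$ diffeomorphism $\pi$, take
$$\sigma_x(t)=\pi\big(\pi^{-1}(x)+t\nu+tB(x)/T\big),$$
where $B:\T^n\to\R^n$ is a continuous lift of $\pi^{-1}(x+a)-\pi^{-1}(x)-T\nu$. It can be chosen bounded independently of $a$ and $T$. Then $\dot\sigma_x-X(\sigma_x)=O(1/T)$.
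\end{proof}

\subsection{Comparison with the translations}

\begin{prop}\label{compare}
Let $(S_t)_{0\le t\le T}$ be a smooth path of gfqi of Lagrangians $L_t\in\Lc$. Assume that $\partial_tS_t+H(x,\partial_xS_t)\le\kappa$ wherever $\partial_\xi S_t=0$. Then
$$\gamma(L_0,\Gamma)\le(2n+1)\big(\Phi_T+T\kappa+c(S_0,S_T)\big).$$
\end{prop}

\begin{proof}
Fix $a$ and $\eta>0$, and take a family $\sigma$ of cost at most $\Phi_T+\eta$. Let $A_t(x)=\int_0^t\ell(\sigma_x,\dot\sigma_x)$ and
$$F_t(x,\xi,\xi')=S_t(\sigma_x(t),\xi)-A_t(x)-S_0(x,\xi').$$
At a critical point of $F_t$, with $p=\partial_xS_t$, Fenchel's inequality gives
$$\partial_tF_t\le\kappa-H(\sigma_x,p)+p\,\dot\sigma_x-\ell(\sigma_x,\dot\sigma_x)\le\kappa .$$
As $c_+(F_0)=0$, we get $c_+(F_T)\le T\kappa$ from (b).

Let $\tilde u$ be smooth with $|\tilde u-u|\le\eta$, and let $\tilde S_t=S_t-\tilde u$. We have $A_T(x)\le\tilde u(x+a)-\tilde u(x)+\Phi_T+3\eta$. So $\tilde S_T^a-\tilde S_0\le F_T+\Phi_T+3\eta$, and the triangle inequality gives
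$$c(\tilde S_0^a,\tilde S_0)\le c(\tilde S_0^a,\tilde S_T^a)+c(\tilde S_T^a,\tilde S_0)\le c(S_0,S_T)+T\kappa+\Phi_T+3\eta .$$
This holds for all $a$. Apply lemma \ref{transl} to $\tilde S_0$ and let $\eta\to0$.
\end{proof}

\subsection{Conclusion}

Set $\omega(\eps)=(2n+1)\inf_T(\Phi_T+T\eps)$. By lemma \ref{cost}, it has the stated properties.

Let $L\in\Lc$, and let $(S_t)$ be the path of gfqi of $\varphi_tL$ given by (c). We first check that $c(S_T,S_0)\ge0$. By the triangle inequality and invariance,
$$j\,c(S_T,S_0)\ge c(S_{jT},S_0)\qquad\text{for all }j\ge1 .$$
The right-hand side is a critical value. Up to a bounded term, it is the action of an orbit going from $L$ to $L$, and every action is at least $-\osc u$. So it is bounded below, and the claim follows by letting $j\to\infty$.

Consequently $c(S_0,S_T)\le\gamma(L,\varphi_TL)\le T\gamma(L,\varphi_1L)$. Proposition \ref{compare}, with $\kappa=0$, gives
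$$\gamma(L,\Gamma)\le(2n+1)\big(\Phi_T+T\gamma(\varphi_1L,L)\big).$$
Both sides are continuous in $L$, so this holds on $\widehat\Lc$. Taking the infimum over $T$ proves theorem \ref{th2}.

\begin{proof}[Proof of corollary \ref{cor2}]
The graph $\Gamma$ is a fixed point, being the limit of smooth graphs on which $H$ tends to $0$. It is the only one because $\omega(0)=0$.

1. Let $L=\psi^k\Gamma$. As $\psi$ is an isometry, (c) gives
$$\gamma(\varphi_1L,L)\le\gamma(\varphi_1L,\psi L)+\gamma(\psi\Gamma,\Gamma)\le4\eps ,$$
and we apply theorem \ref{th2}.

2. The damped flow is $\dot x=\partial_pH$, $\dot p=-\partial_xH-\lambda p$. By \cite{AHV}, the images of $O$ under this flow converge to $L_\lambda$. They have gfqi $S_t$, with $S_0=0$ on $O$, such that $\partial_tS_t+H+\lambda S_t=0$ wherever $\partial_\xi S_t=0$. Conformal invariance gives $c(S_t,S_{t+T})=e^{-\lambda t}c(S_0,S_T)$.

Along an orbit, the value of $S_t$ satisfies $\dot S=\ell-\lambda S$. Hence $\frac d{dt}(S-u)\ge-\lambda(S-u)-\lambda\max|u|$, and $S\ge-2\max|u|$ for all $t\ge0$. So proposition \ref{compare} applies on $[t,t+T]$ with $\kappa=2\lambda\max|u|$. Let $t\to\infty$ and take the infimum over $T$.
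\end{proof}

\end{document}
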